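\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Response solutions near degenerate zeroes for strongly
dissipative systems with arbitrary frequency vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-dimensional system with large damping and quasi-periodic forcing is known to have a response solution, for every frequency vector, near each simple zero of the averaged force. We determine whether this remains true at zeroes of higher odd order. For additive forcing it does: there is a locally unique analytic response solution for every frequency vector, with any number of components, and for all large values of the damping. This answers two questions of Gentile and Vaia. For forcing that depends on the position it does not, whatever the order. With two or more frequencies, a generic system in an explicit analytic class has no Lipschitz response solution along a sequence of dampings tending to infinity. With three or more frequencies there are analytic systems which, along such a sequence, have no almost periodic solution at all.
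\end{abstract}

\section{Introduction}\label{sec:1}

This paper concerns the scalar equation
\begin{equation}\label{eq:1.1}
\e\ddot x+\dot x+\e\,g(x)=\e\,f(\om t)
\end{equation}
and its generalisation
\begin{equation}\label{eq:1.2}
\e\ddot x+\dot x+\e\,h(x,\om t)=0 .
\end{equation}
Here $\om\in\R^d$, $\T=\R/2\pi\Z$, the functions $g:\R\to\R$, $f:\T^d\to\R$ and $h:\R\times\T^d\to\R$ are real analytic, and the damping coefficient $1/\e$ is large. We denote the average over $\T^d$ by $\av{\cdot}$, and put $f_0=\av{f}$ and $h_0(x)=\av{h(x,\cdot)}$. A \emph{response solution} is a solution of the form $x(t)=X(\om t)$ with $X:\T^d\to\R$ continuous. We call it analytic, or Lipschitz, if $X$ is.

The vector $\om$ is \emph{non-resonant} if $\om\cdot\nu\ne0$ for all $\nu\in\Z^d\setminus\{0\}$. Every quasi-periodic forcing can be written with a non-resonant vector, and then $f_0$ and $h_0$ are time averages.

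\subsection{Main results}\label{sec:1.1}

Gentile and Vaia \cite{GV1} proved that, if $c_0$ is a simple zero of $g-f_0$ (respectively of $h_0$), then for every non-resonant $\om$ and all small $\e$ the equation \eqref{eq:1.1} (respectively \eqref{eq:1.2}) has an analytic response solution, which tends to $c_0$ as $\e\to0$. Extensions to systems and to partial differential equations, still under non-degeneracy assumptions, are in \cite{GMV,WL}. We replace simplicity by the following condition.

\begin{hyp}\label{hyp:1}
The point $c_0$ is a zero of odd order $n$ of $g(x)-f_0$.
\end{hyp}

For non-constant $f$ and $g$ this condition is necessary for the existence of response solutions tending to $c_0$ \cite{G1}. Indeed such solutions satisfy $\av{g(X)}=f_0$, which near a zero of even order forces $X\equiv c_0$. For $n\ge3$, existence was known in the following cases:
\begin{itemize}
\itemsep0em
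\item $\om$ satisfies the Bryuno condition \cite{G1,G2};
\item the quantities $|\om\cdot\nu|^{-1}$ grow subexponentially in $|\nu|$, or $f$ is a trigonometric polynomial \cite{CFG};
\item $d=2$ and $\e$ lies in one of the intervals $[e^{-C_0q_k},(C_1q_k)^{-n-1}]$ with $k$ large, where $q_k$ are the denominators of the convergents of $\om_2/\om_1$ \cite{GV2}.
\end{itemize}
The intervals in the last result may leave infinitely many holes accumulating at $0$. It is asked in \cite[Section 2]{GV2} whether a response solution exists inside the holes, and whether $d>2$ can be allowed. Our first result answers both questions.

\begin{thm}\label{thm:1}
Let \eqref{eq:1.1} satisfy Hypothesis \ref{hyp:1}. There is $\rho>0$ such that, for every non-resonant $\om\in\R^d$, the following holds for some $\e_0>0$ and all $0<|\e|<\e_0$.
\begin{enumerate}
\itemsep0em
\item Exactly one solution satisfies $|x(t)-c_0|\le\rho$ for all $t\in\R$.
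\item It is a response solution $X(\om t,\e)$. The function $X(\psi,\e)$ is continuous, is analytic in $\psi$, and tends to $c_0$ uniformly as $\e\to0$.
\item If $\e>0$, $g^{(n)}(c_0)>0$ and $f$ is not constant, it is locally exponentially attractive in the plane $(x,\dot x)$.
\end{enumerate}
Statements 1 and 2 also hold for \eqref{eq:1.2}, if $c_0$ is a zero of odd order of $h_0$ and $\partial_xh$ does not change sign in a neighbourhood of $\{c_0\}\times\T^d$.
\end{thm}

The theorem of \cite{GV1} for \eqref{eq:1.2} needs no sign condition on $\partial_xh$. One would therefore expect the following assumption to suffice.

\begin{hyp}\label{hyp:2}
The point $c_0$ is a zero of odd order $n$ of $h_0(x)$.
\end{hyp}

We show that it does not, for any odd $n\ge3$. Let $\sigma\psi=\psi+(\pi,0,\dots,0)$, and let $\HH$ be the set of real functions
\begin{equation}\label{eq:1.3}
h(x,\psi)=x^n-p_2(\psi)x^2-p_1(\psi)x-p_0(\psi)
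\end{equation}
such that
\[
\av{p_i}=0,\qquad h(-x,\sigma\psi)=-h(x,\psi),\qquad
\|p\|:=\sum_{i=0}^2\sum_{\nu\in\Z^d}|p_{i,\nu}|e^{|\nu|}<\kappa .
\]
Here $p_{i,\nu}$ are the Fourier coefficients of $p_i$, and $\kappa=\kappa(n)>0$ is fixed in Lemma \ref{lem:3.1}. We regard $\HH$ as an open ball in a Banach space. Every $h\in\HH$ is analytic and has $h_0(x)=x^n$, so it satisfies Hypothesis \ref{hyp:2}.

\begin{thm}\label{thm:2}
Let $n\ge3$ be odd and $d\ge2$. For all $(h,\om)$ in a residual subset of $\HH\times\R^d$, the vector $\om$ is non-resonant and there is a sequence $\e_j\downarrow0$ such that \eqref{eq:1.2} has no Lipschitz response solution for $\e=\e_j$.
\end{thm}

\begin{thm}\label{thm:3}
Let $n\ge3$ be odd and $d\ge3$. There are $h\in\HH$, a non-resonant $\om\in\R^d$ and a sequence $\e_j\downarrow0$ such that, for $\e=\e_j$, equation \eqref{eq:1.2} has no almost periodic solution. In particular it has no response solution.
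\end{thm}

Thus the orders $n$ that guarantee an analytic response solution, for all forcings, all frequency vectors and all small $\e$, are exactly the odd ones for \eqref{eq:1.1}, and only $n=1$ for \eqref{eq:1.2} with $d\ge2$. We add three remarks.
\begin{enumerate}
\itemsep0em
\item The solutions of \cite{GV1,GV2} are analytic in a strip independent of $\e$. In Theorem \ref{thm:1} there can be no uniform bound on such a strip, since even $\nabla_\psi X$ may be unbounded as $\e\to0$ (Proposition \ref{prop:2.6}).
\item The function $h$ in Theorems \ref{thm:2} and \ref{thm:3} does not depend on $\e$, and no restriction is placed on the size of the excluded solutions. Bounded solutions always exist.
\item We do not know whether Hypothesis \ref{hyp:2} guarantees a merely continuous response solution when $d=2$. Nor do we determine the weakest arithmetic condition on $\om$ under which it guarantees an analytic one.
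\end{enumerate}

Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:2}, \ref{sec:3} and \ref{sec:4}. All three proofs use the fact that, for large damping, bounded solutions are ordered. For Theorem \ref{thm:1} we obtain a continuous solution first and deduce analyticity afterwards. For Theorem \ref{thm:2} we show that stability changes infinitely often as $\e\to0$, and that a Lipschitz solution generically cannot exist where it changes. For Theorem \ref{thm:3} we take a limit of periodic systems, each kept at a saddle-node bifurcation for finitely many values of $\e$ at once.

\subsection{Related results on almost periodic solutions}\label{sec:1.2}

Monotonicity is a classical route to almost periodic solutions; see \cite{Fi}, and \cite{Bo} for first order equations. The ordering of bounded solutions of overdamped second order equations is used in \cite{CT,Ci}; see also \cite{OT2}. The existence and uniqueness part of Theorem \ref{thm:1} combines these known ideas with barriers obtained by averaging.

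Without monotonicity, an almost periodic equation may have bounded solutions and no almost periodic one. See \cite{Fi,Jo} for first order examples, and Ortega and Tarallo \cite{OT1} for second order equations with ordered upper and lower solutions. Discontinuous invariant graphs also arise in non-smooth saddle-node bifurcations \cite{Fu}. Theorem \ref{thm:3} produces the phenomenon in the averaging regime, for one analytic function $h$ and arbitrarily small $\e$. By contrast, for forced maps close to the identity with a frequency of constant type, zeroes of odd order of the average do give invariant curves \cite{DO}.

Lemma \ref{lem:3.2} is a second order version of the cross-ratio inequalities for forced maps with negative Schwarzian derivative \cite{Ja}; compare \cite{CL} for the periodic Duffing equation. The use of periodic approximations in Section \ref{sec:4} follows Anosov and Katok \cite{AK}. Changing the resonant direction at each step, which needs $d\ge3$, recalls Yoccoz's counterexample to the Denjoy--Koksma property in higher dimension \cite{Yo}.

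\section{Proof of Theorem \ref{thm:1}}\label{sec:2}

Time reversal changes $(\e,\om)$ into $(-\e,-\om)$, so we take $\e>0$. We work with \eqref{eq:1.2}, which contains \eqref{eq:1.1} as the case $h=g-f$.

\subsection{The linearised equation}\label{sec:2.1}

In this subsection $h$ and $\om$ are arbitrary, and $\om$ may be resonant. Fix a compact interval $J$ and a constant $K$ with $|\partial_xh|<K$ on $J\times\T^d$, and assume $8K\e^2<1$. Put
\[
D=\frac{d}{dt},\qquad L=D^2+\e^{-1}D,\qquad R(x)=Lx+h(x,\psi+\om t).
\]
These operators act on functions on $\T^d$ along the \emph{orbits} $t\mapsto\psi+\om t$. A \emph{solution with phase} $\psi$ is a function $x:\R\to J$ with $R(x)=0$. A \emph{graph} is a continuous $X:\T^d\to J$ such that $X(\psi+\om t)$ is a solution with phase $\psi$ for every $\psi$.

If $w$ and $Lw$ are bounded on $\R$, then
\begin{equation}\label{eq:2.1}
\dot w(t)=\int_0^\infty e^{-s/\e}(Lw)(t-s)\,ds ,
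\end{equation}
because the two sides differ by a multiple of $e^{-t/\e}$. Hence solutions have bounded first and second derivatives, with $\dot x=O(\e)$. By the Arzel\`a--Ascoli theorem, a sequence of solutions whose data $(h,\om,\e,\psi)$ converge, with positive limit for $\e$, has a subsequence converging locally uniformly to a solution for the limiting data. We refer to this as \emph{compactness}. It shows that, for non-resonant $\om$, graphs are the same thing as response solutions with values in $J$.

\begin{lemma}\label{lem:2.1}
Let $q:\R\to[-K,K]$ be continuous. The equation
\begin{equation}\label{eq:2.2}
\dot r+\e^{-1}r+r^2+q=0
\end{equation}
has a unique solution $r=r[q]$ on $\R$ with $|r|\le1/(4\e)$. It satisfies $|r|\le2K\e$ and the following.
\begin{enumerate}
\itemsep0em
\item $L+q=(D+\e^{-1}+r)(D-r)$.
\item Let $|\tilde r|\le1/(4\e)$. If $D\tilde r+\e^{-1}\tilde r+\tilde r^2+q$ is non-negative and not identically zero on $(-\infty,t]$, then $\tilde r(t)>r(t)$. The same holds with both signs reversed.
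\item Let $w$ and $\dot w$ be bounded. If $(L+q)w=0$ on $\R$, then $\dot w=rw$. If $(L+q)w>0$ on $\R$, then $\dot w>rw$.
\end{enumerate}
If $q\in C(\T^d)$, then $r[q]\in C(\T^d)$, and it depends continuously on $(q,\om,\e)$ in the supremum norm.
\end{lemma}

\begin{proof}
The map $r\mapsto-\int_0^\infty e^{-s/\e}(q+r^2)(\cdot-s)\,ds$ preserves the ball $|r|\le1/(4\e)$ and contracts it by a factor $1/2$. Its fixed point satisfies $\sup|r|\le K\e+\frac14\sup|r|$. The same map acts on $C(\T^d)$ and is jointly continuous in $(r,q,\om,\e)$, which gives the last assertion. Statement 1 is a direct computation.

If $Z$ is bounded and $\dot Z+bZ=E$ with $b\ge1/(2\e)$, then
\[
Z(t)=\int_{-\infty}^tE(s)\,e^{-\int_s^tb}\,ds .
\]
Taking $Z=\tilde r-r$ and $b=\e^{-1}+r+\tilde r$ gives statement 2. Taking $Z=\dot w-rw$ and $b=\e^{-1}+r$ gives statement 3.
\end{proof}

For functions $y,z$ with values in $J$ we have
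\begin{equation}\label{eq:2.3}
R(z)-R(y)=(L+q_{y,z})(z-y),\qquad
q_{y,z}=\int_0^1\partial_xh\bigl(y+s(z-y),\psi+\om t\bigr)\,ds .
\end{equation}

\begin{lemma}\label{lem:2.2}
Fix a phase, and let $y,z:\R\to J$ be $C^2$ with $Ly$ and $Lz$ bounded.
\begin{enumerate}
\itemsep0em
\item If $R(y)=R(z)$, then $D(z-y)=r[q_{y,z}](z-y)$. Hence $y$ and $z$ coincide or never meet.
\item If $R(y)<R(z)$ and $z-y$ is periodic, then $y$ and $z$ never meet.
\item If $y\le z$ and $sR(y)\le0\le sR(z)$ for some $s\in\{1,-1\}$, there is a solution $x$ with $y\le x\le z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1 follows from \eqref{eq:2.3} and Lemma \ref{lem:2.1}(3). In case 2 the same lemma shows that $z-y$ has positive derivative at each of its zeroes. Being periodic, it has none.

For statement 3, note that $r[sK]$ is a constant of sign $-s$. By Lemma \ref{lem:2.1}(1), the operator $G=s(L+sK)^{-1}$ on bounded functions is a convolution with a non-negative integrable kernel. So $\mathcal Tx=G\bigl(Kx-sh(x,\psi+\om\,\cdot)\bigr)$ preserves order. Since $\mathcal Ty-y=-G(sR(y))\ge0$ and similarly $\mathcal Tz\le z$, the iterates $\mathcal T^ky$ increase to a limit $x\le z$. By dominated convergence $x=\mathcal Tx$, so $x$ is a solution.
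\end{proof}

For a solution $x$ write $r_x=r[q_{x,x}]$, and define $r_X\in C(\T^d)$ likewise for a graph $X$. The graph is \emph{attracting} if there is $T>0$ such that $\int_0^Tr_X(\psi+\om t)\,dt<0$ for all $\psi$. It is \emph{repelling} if this holds with the opposite sign, and \emph{hyperbolic} in either case. For non-resonant $\om$, by unique ergodicity, the two cases are $\av{r_X}<0$ and $\av{r_X}>0$. A periodic solution along a closed orbit, with the period of the orbit, is a graph with $d=1$. We use the same terms for it.

\begin{lemma}\label{lem:2.3}
Let $X$ be a hyperbolic graph with values in the interior of $J$. Then $X$ is analytic. Moreover there is a ball around $X$ in $C(\T^d)$ which contains exactly one graph $X'$ for all data $(h',\om',\e')$ close to $(h,\om,\e)$, where $h'$ is close to $h$ in $C^1(J\times\T^d)$. The graph $X'$ is hyperbolic of the same type, and tends to $X$ as the data tend to $(h,\om,\e)$. For fixed $(\om,\e)$ it depends analytically on any analytic parameters in $h'$.
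\end{lemma}

\begin{proof}
Let $q=\partial_xh(X,\cdot)$, and let $L'$ correspond to $(\om',\e')$. By Lemma \ref{lem:2.1}, the integrals $\int_0^Tr[q]$ keep their sign and stay away from zero for $(\om',\e')$ near $(\om,\e)$. Both factors of $L'+q$ are then invertible by variation of constants, and $(L'+q)^{-1}$ is uniformly bounded on $C(\T^d)$. The function $X+w$ is a graph for the new data if and only if
\begin{equation}\label{eq:2.4}
w=-(L'+q)^{-1}\bigl(L'X+h'(X+w,\cdot)-qw\bigr).
\end{equation}

First take $L'=L$, so that $L'X=-h(X,\cdot)$. For $h'$ close to $h$, the right-hand side is a contraction of a fixed small ball. This remains true for complex $w$ and small holomorphic perturbations $h'$, so the fixed point depends analytically on parameters. In particular $h'=h(\cdot,\cdot+z)$, with $z\in\mathbb C^d$ small, gives a fixed point $w_z$ holomorphic in $z$. For real $z$ uniqueness gives $X(\psi+z)=X(\psi)+w_z(\psi)$. Hence $X$ is analytic.

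It follows that $L'X\to LX$ uniformly as $(\om',\e')\to(\om,\e)$, so the contraction argument applies to \eqref{eq:2.4} in general. The type is preserved by the continuity of $r[q]$.
\end{proof}

\subsection{Existence, uniqueness and analyticity}

Let $\om$ be non-resonant. Under the assumptions of Theorem \ref{thm:1} we can choose $J=[c_0-\rho,c_0+\rho]$ and $s\in\{1,-1\}$ such that $s\,\partial_xh\ge0$ on $J\times\T^d$. For \eqref{eq:1.1} this is because $g'$ vanishes at $c_0$ to the even order $n-1$. Since $h_0$ is not constant, $\partial_xh\not\equiv0$.

\begin{lemma}\label{lem:2.4}
For small $\e$ there is exactly one solution with each phase. These solutions form a graph $X(\cdot,\e)$, which is continuous in $(\psi,\e)$ and tends to $c_0$ uniformly as $\e\to0$.
\end{lemma}

\begin{proof}
Let $0<\delta<\rho$ and $c_\pm=c_0\pm\delta$, so that $\pm sh_0(c_\pm)>0$. Truncating the Fourier series of $h(c_\pm,\cdot)$, we find trigonometric polynomials $w_\pm$ with
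\[
|Dw_\pm+h(c_\pm,\cdot)-h_0(c_\pm)|<\tfrac12|h_0(c_\pm)| .
\]
For small $\e$, the function $R(c_\pm+\e w_\pm)=Dw_\pm+h(c_\pm,\cdot)+O(\e)$ has the sign of $\pm s$. By Lemma \ref{lem:2.2}(3), for each phase there is a solution between $c_-+\e w_-$ and $c_++\e w_+$.

By compactness, $z(0)-y(0)$ attains a maximum $m$ over all phases $\psi$ and all pairs $y,z$ of solutions with phase $\psi$. Suppose $m>0$ and take a maximising pair. Its time translates are also admissible pairs, so $z-y$ has a maximum at $t=0$. Lemma \ref{lem:2.2}(1) gives $z>y$ and $r[q_{y,z}](0)=0$. Since $sq_{y,z}\ge0$, Lemma \ref{lem:2.1}(2) with $\tilde r=0$ shows that $q_{y,z}(t)=0$ for all $t\le0$. For these $t$ the analytic function $\partial_xh(\cdot,\psi+\om t)$ vanishes on an interval, hence identically. Half-orbits are dense, so $\partial_xh\equiv0$, a contradiction.

The solution with each phase is therefore unique. Call $X(\psi,\e)$ its value at $t=0$. Uniqueness and compactness give continuity, and $X\to c_0$ because $\delta$ is arbitrary.
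\end{proof}

\begin{lemma}\label{lem:2.5}
The graph $X$ is analytic. If $s=1$ and $q=\partial_xh(X,\cdot)\not\equiv0$, then $X(\om t)$ is locally exponentially attractive.
\end{lemma}

\begin{proof}
If $q\not\equiv0$, then Lemma \ref{lem:2.1}(2) with $\tilde r=0$ gives $sr_X<0$ everywhere. So $X$ is hyperbolic, and analytic by Lemma \ref{lem:2.3}. If also $s=1$, both factors of the variational equation $(D+\e^{-1}+r_X)(D-r_X)w=0$ are uniformly exponentially stable. The principle of linearised stability gives the second claim.

If $q\equiv0$, let $m$ be the largest integer such that $\partial_x^ih(X(\psi),\psi)\equiv0$ for $1\le i\le m$. It is finite because $\partial_xh\not\equiv0$. On the non-empty open set $O$ where $\partial_x^{m+1}h(X(\psi),\psi)\ne0$, the implicit function theorem shows that $X$ is analytic, and hence so is $DX$. By analytic dependence on initial data and parameters, $X$ is analytic on each set $O+\om t$. These sets cover $\T^d$.
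\end{proof}

For \eqref{eq:1.1}, $q\equiv0$ means $g'(X)\equiv0$, which forces $X$, and then $f$, to be constant. This completes the proof of Theorem \ref{thm:1}.

\subsection{Absence of uniform bounds}

\begin{prop}\label{prop:2.6}
Let $d\ge2$, let $g(x)=x^n$ with $n\ge3$ odd, and let $f(\psi)=\sum e^{-|\nu|}e^{i\nu\cdot\psi}$, the sum being over the primitive vectors of $\Z^d$. For a residual set of $\om$, the solution of Theorem \ref{thm:1} satisfies $\limsup_{\e\downarrow0}\sup_\psi|\nabla_\psi X(\psi,\e)|=\infty$.
\end{prop}

\begin{proof}
Take $J=[-1,1]$. Let $E_k$ be the set of $\om$ for which there is a $k$-Lipschitz graph for every $\e\in(0,1/k]$. It is closed by compactness. Suppose that $\om\in E_k$ and that the integer vectors orthogonal to $\om$ are exactly the multiples of one vector $\nu\neq0$. Along a sequence $\e\to0$ the graphs converge uniformly to a Lipschitz function. Since $DX=O(\e)$, the limit has the form $Y(\nu\cdot\psi)$. For each graph the Fourier coefficients of $X^n-f=-LX$ vanish on $\Z\nu$. Hence $Y(\theta)^n=2e^{-|\nu|}\cos\theta$, which is impossible for Lipschitz $Y$. Vectors $\om$ with this resonance property are dense in $\R^d$, so each $E_k$ is nowhere dense.
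\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:3}

From now on $h\in\HH$, $J=[-1,1]$ and $K=n+1$. We also use the equations $R(x)=\la$ with $\la$ constant. Section \ref{sec:2.1} applies to them with $h-\la$ in place of $h$.

\subsection{Bounded solutions}

\begin{lemma}\label{lem:3.1}
There are $\kappa\in(0,1/4)$ and $\e_*>0$, depending only on $n$ and with $8K\e_*^2<1$, such that for $h\in\HH$, $|\la|\le\kappa$ and $0<\e\le\e_*$, every function bounded on $\R$ with $R(x)=\la$ satisfies $|x|\le1/2$.
\end{lemma}

\begin{proof}
Put $Q=p_2x^2+p_1x+p_0+\la$ and
$F=\frac12(x+\e\dot x)^2+\frac12\e^2\dot x^2+\frac{2\e^2}{n+1}x^{n+1}$. For $\e\le1$,
\[
\dot F=-\e\bigl(x^{n+1}-xQ+\dot x^2-2\e\dot xQ\bigr)
\le-\e\bigl(x^{n+1}+\tfrac12\dot x^2-|xQ|-2Q^2\bigr).
\]
We have $|Q|\le32\kappa x^2$ for $|x|\ge1/4$, and $|Q|\le2\kappa$ otherwise. Since $n\ge3$, for small $\kappa$ the quantity $|xQ|+2Q^2$ is at most $x^{n+1}/2$ in the first case and at most $1/4$ in the second. So $\dot F$ is less than a negative constant outside the box $B=\{|x|\le1/4,\ |\dot x|\le1\}$.

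By \eqref{eq:2.1}, $F$ is bounded along a bounded solution. The solution therefore visits $B$ at arbitrarily negative times, and $F\le\max_BF$ at all times. For small $\e_*$ this maximum is at most $1/16$. Finally $x^2\le4F$.
\end{proof}

We assume henceforth that $0<\e\le\e_*$ and $|\la|<\kappa$. For a function $U$ on $\T^d$ put $U^*=-U\circ\sigma$, and call $U$ \emph{symmetric} if $U^*=U$. Then $R(U^*)=R(U)^*$. If $X$ is a graph, so is $X^*$, and $r_{X^*}=r_X\circ\sigma$. We call $\nu\in\Z^d$ \emph{odd} if its first component is odd, in which case $\nu\cdot\sigma\psi=\nu\cdot\psi+\pi$ in $\T$. We call $\om$ \emph{periodic} if it is a non-zero real multiple of a non-zero integer vector.

Since $R(-1)<\la<R(1)$, the equation $R(x)=\la$ has solutions with every phase $\psi$. Let $X^+_\la(\psi)$ and $X^-_\la(\psi)$ be the largest and smallest of their values at $t=0$. We omit the index when $\la=0$. Compactness and Lemma \ref{lem:2.2} give the following.
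\begin{itemize}
\itemsep0em
\item[(E1)] The functions $X^\pm_\la(\psi+\om t)$ solve $R(x)=\la$, and $X^-_\la=(X^+_{-\la})^*$.
\item[(E2)] $X^+_\la(\psi)$ is upper semicontinuous in $(h,\om,\la,\psi)$.
\item[(E3)] Let $y$ be as in Lemma \ref{lem:2.2}. If $R(y)\le\la$, then $y\le X^+_\la$ along the orbit. If $R(y)\ge\la$, then $y\ge X^-_\la$. In particular $X^+_\la$ is non-decreasing in $\la$.
\end{itemize}

The next lemma uses the fact that $\partial_x^2h$ is strictly increasing in $x$.

\begin{lemma}\label{lem:3.2}
Fix a phase and let $x:\R\to J$ satisfy $R(x)=\la$.
\begin{enumerate}
\itemsep0em
\item If $y\neq x$ is another such function, then $r_x+r_y<2D\log|y-x|$.
\item Let $y<z$ be as in Lemma \ref{lem:2.2}, with $R(y)\ge\la\ge R(z)$, and suppose that $x$ meets neither. Put $W=(y-x)(z-x)/(z-y)$. If $y<x<z$, then $D\log|W|<r_x$. If the orbit is closed and $x,y,z$ have its period, then $x$ is repelling when $y<x<z$ and attracting otherwise.
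\end{enumerate}
\end{lemma}

\begin{proof}
By strict convexity of $\partial_xh$, we have $q_{x,y}<\frac12(q_{x,x}+q_{y,y})$. Hence $\tilde r=\frac12(r_x+r_y)$ satisfies $D\tilde r+\e^{-1}\tilde r+\tilde r^2+q_{x,y}<0$. Lemmas \ref{lem:2.1}(2) and \ref{lem:2.2}(1) give $\tilde r<r[q_{x,y}]=D\log|y-x|$.

For statement 2 put $q=q_{x,x}$, $u=y-x$ and $v=z-x$. Taylor's formula gives
\[
(L+q)u=R(y)-\la-u^2H(y),\qquad (L+q)v=R(z)-\la-v^2H(z),
\]
where $H(\xi)=\int_0^1(1-s)\,\partial_x^2h(x+s(\xi-x),\psi+\om t)\,ds$ is strictly increasing in $\xi$. The function $W=uv/(v-u)$ is homogeneous of degree one in $(u,v)$, with partial derivatives $v^2/(v-u)^2$ and $-u^2/(v-u)^2$. The chain rule gives
\[
(L+q)W=\frac{v^2(R(y)-\la)-u^2(R(z)-\la)+u^2v^2(H(z)-H(y))}{(v-u)^2}
+\frac{2(v\dot u-u\dot v)^2}{(v-u)^3}>0 .
\]
The functions $W$ and $\dot W$ are bounded. This is clear in the periodic case, and for $u<0<v$ both partial derivatives are at most $1$ in modulus. So $\dot W>r_xW$ by Lemma \ref{lem:2.1}(3). Now divide by $W$, which is negative if $y<x<z$ and positive otherwise. In the periodic case, integrate over a period.
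\end{proof}

\begin{lemma}\label{lem:3.3}
Let $\om$ be non-resonant.
\begin{enumerate}
\itemsep0em
\item There is at most one symmetric graph.
\item If $X$ is a non-symmetric graph, then $X-X^*$ has no zero, $X$ is attracting, and $\av{X^+}>0$.
\item If $X$ is a symmetric graph and $\av{X^+}>0$, then $X$ is repelling.
\end{enumerate}
\end{lemma}

\begin{proof}
Two graphs that meet agree on a dense orbit, hence everywhere. The difference of two symmetric graphs has zero average, which gives statement 1. If $X\ne X^*$, then $X-X^*$ has no zero and has average $2\av{X}$. So $\av{X^+}\ge|\av{X}|>0$. By Lemma \ref{lem:3.2}(1), $2\av{r_X}=\av{r_X+r_{X^*}}<0$.

In case 3 we have $\av{X}=0$, so the invariant set $\{X^+>X\}$ has positive measure. By ergodicity it has full measure, and by symmetry so does $\{X^-<X\}$. Form $W$ from $x=X$, $y=X^-$ and $z=X^+$. Then $D\log|W|<r_X$ almost everywhere. By Lemma \ref{lem:2.2}(1) the measurable function $D\log|W|$ is bounded. By Birkhoff's theorem, $t^{-1}\log|W(\psi+\om t)|\to\av{D\log|W|}$ for almost every $\psi$, and by Poincar\'e recurrence this limit is $0$. Hence $\av{r_X}>0$.
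\end{proof}

\subsection{Changes of stability}

For $d\ge2$, the periodic vectors orthogonal to some odd $\nu$ are dense in $\R^d$. Indeed they include all rational vectors for which $\om_1/\om_2$ has odd denominator.

\begin{lemma}\label{lem:3.4}
For each $\bar\e\in(0,\e_*)$, the set of $(h,\om)$ having a symmetric attracting graph for some $\e\in(0,\bar\e)$ is open and dense in $\HH\times\R^d$. The same holds for symmetric repelling graphs.
\end{lemma}

\begin{proof}
Openness follows from Lemma \ref{lem:2.3}, symmetry being preserved by local uniqueness.

For density we may start from a pair $(h,\om^0)$ such that the $p_i$ are trigonometric polynomials, and $\om^0$ is orthogonal to an odd $\nu$ but to none of their modes. Add $\delta\cos\nu\cdot\psi$ to $p_0$ and $\delta\sin\nu\cdot\psi$ to $p_2$, with $\delta>0$ small. For non-resonant $\om\to\om^0$,
\[
\gamma:=\av{p_2\,D^{-1}p_0}=\frac{\delta^2}{2\,\om\cdot\nu}+O(1),
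\]
where $D^{-1}p_0$ is the primitive with zero average. So we can fix a non-resonant $\om$ near $\om^0$ for which $\gamma$ has either prescribed sign.

Put $X=\e D^{-1}p_0$. Then $R(X)=\e Dp_0+X^n-p_2X^2-p_1X$ is a symmetric trigonometric polynomial of norm $O(\e)$. For small $\e$, the function $h-R(X)$ lies in $\HH$, is close to $h$, and has $X$ as a symmetric graph. Averaging \eqref{eq:2.2} and using $r_X=O(\e)$, we get
\[
\av{r_X}=-\e\av{nX^{n-1}-2p_2X-p_1}-\e\av{r_X^2}=2\e^2\gamma+O(\e^3).
\]
This has the prescribed sign for small $\e$.
\end{proof}

\begin{lemma}\label{lem:3.5}
Let $F_k$ be the set of $(h,\om)$ having, for some $\e\in[1/k,\e_*]$, a symmetric $k$-Lipschitz graph $X$ with $\av{r_X}=0$. Then $F_k$ is closed and nowhere dense in $\HH\times\R^d$.
\end{lemma}

\begin{proof}
Closedness follows from compactness and Lemma \ref{lem:2.1}. Fix $h$, and a periodic $\om$ orthogonal to an odd vector $\nu$, which we may take primitive. Let $T$ be the period of the orbits. For $s\in\R^2$ put $\beta_s=s_1\cos\nu\cdot\psi+s_2\sin\nu\cdot\psi$, which is constant on orbits. It suffices to show that $(h-\beta_s,\om)\notin F_k$ for almost every small $s$.

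Call a $T$-periodic solution $x$ of $R(x)=\la$ \emph{neutral} if $\int_0^Tr_x=0$. For such $x$, the kernel of $L+q_{x,x}$ on $T$-periodic functions is spanned by the positive function $\exp\int_0^tr_x$. The range contains no non-zero constant, since $(L+q_{x,x})w=1$ would make the periodic function $w\exp(-\int_0^tr_x)$ strictly increasing. Hence the operator
\[
(w,\ell)\mapsto\Bigl((L+q_{x,x})w-\ell,\ \int_0^Tw\Bigr),
\]
from $C^2(\R/T\Z)\times\R$ to $C(\R/T\Z)\times\R$, is injective. It is Fredholm of index zero, so it is invertible. By the implicit function theorem, near a neutral quadruple $(x,\la,\psi,\e)$ the $T$-periodic solutions of $R(x)=\la$ are smoothly parametrised by $(\zeta,\psi,\e)$, where $\zeta=\int_0^Tx$. Write $\la=\Lambda(\zeta,\psi,\e)$ in such a chart. Since $(L+q_{x,x})\partial_\zeta x=\partial_\zeta\Lambda$, we have $\partial_\zeta\Lambda=0$ at every neutral quadruple of the chart. By separability, countably many charts cover all neutral quadruples.

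Suppose that $(h-\beta_s,\om)\in F_k$, with graph $X$ at the value $\e$. The function $\gamma(\psi)=\int_0^Tr_X(\psi+\om t)\,dt$ is continuous and $\sigma$-invariant, and has zero average. So it has a zero $\psi_1$. The set where $\nu\cdot(\psi-\psi_1)\notin\pi\Z$ has full measure and consists of two connected components, which $\sigma$ exchanges. So $\gamma$ has a zero $\psi_2$ in this set too.

Take charts $\Lambda_1,\Lambda_2$ containing the two corresponding neutral quadruples. Near $\psi_i$ we have $\Lambda_i(\zeta(\psi),\psi,\e)=\beta_s(\psi)$, where $\zeta(\psi)=\int_0^TX(\psi+\om t)\,dt$ is Lipschitz. As $\partial_\zeta\Lambda_i$ vanishes at $(\zeta(\psi_i),\psi_i,\e)$, Taylor's formula shows that at this point
\begin{equation}\label{eq:3.1}
\Lambda_i=\beta_s,\qquad\partial_\zeta\Lambda_i=0,\qquad\nabla_\psi\Lambda_i=\nabla_\psi\beta_s\qquad(i=1,2).
\end{equation}

For each pair of charts, define a smooth map $S(\zeta_1,\psi_1,\zeta_2,\psi_2,\e)\in\R^2$, on the set where $\nu\cdot(\psi_1-\psi_2)\notin\pi\Z$, by solving the linear system
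\[
\beta_S(\psi_i)=\Lambda_i(\zeta_i,\psi_i,\e),\qquad i=1,2.
\]
By \eqref{eq:3.1}, $s$ is the value of $S$ at a point where all its partial derivatives vanish, except possibly $\partial_\e S$. So $s$ is a critical value of one of countably many smooth maps to $\R^2$. By Sard's theorem these values form a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Given $(h,\om)$, let $A$ be the set of $\e\in(0,\e_*)$ with a symmetric attracting graph. Let $B$ be the set of those with a symmetric repelling graph or a non-symmetric graph. By Lemmas \ref{lem:3.4} and \ref{lem:3.5} there is a residual set of pairs for which $\om$ is non-resonant, both $A$ and $B$ accumulate at $0$, and $(h,\om)\notin\bigcup_kF_k$.

For such a pair, $A$ and $B$ are open and disjoint by Lemmas \ref{lem:2.3} and \ref{lem:3.3}. Since intervals are connected, there is a sequence $\e_j\downarrow0$ outside $A\cup B$. Any graph $X$ at $\e_j$ is symmetric with $\av{r_X}=0$, and so is not Lipschitz. By Lemma \ref{lem:3.1} every response solution is a graph.
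\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:4}

It suffices to treat $d=3$, since $h$ may be taken independent of the other angles. By Lemma \ref{lem:3.3}, if $\om$ is non-resonant and $\av{X^+}>0$, every graph is hyperbolic. We shall construct such a system as a limit of periodic systems whose behaviour is incompatible with a hyperbolic graph in the limit.

\subsection{Critical periodic systems}

In this subsection and the next, all frequency vectors are periodic. Functions on $\T^3$ are then periodic along orbits, so Lemmas \ref{lem:2.2}(2) and \ref{lem:3.2}(2) apply to them. We say that $X^+_\la$ is \emph{attracting at} $\psi$ if the periodic solution $X^+_\la(\psi+\om t)$ is attracting.
\begin{itemize}
\item[(E4)] For fixed $(\om,\e)$, the set of $(h,\la,\psi)$ such that $X^+_\la$ is attracting at $\psi$ is open. On this set $X^+_\la(\psi)$ is smooth in $(\la,\psi)$.
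\end{itemize}
To see this, continue the attracting solution $x$ by Lemma \ref{lem:2.3} with $d=1$, treating $(h,\la,\psi)$ as parameters. For nearby parameters, the largest solution is no smaller than the continued one. By (E2) it is at most $x+o(1)$, uniformly over a period. By local uniqueness the two coincide.

We call $(h,\om,\e)$ \emph{critical} if $X^-<X^+$ everywhere and the \emph{critical set}
\[
\Gamma=\{\psi: X^+\text{ is not attracting at }\psi\}
\]
is not empty.

Let $\nu$ be odd, with $\om\cdot\nu=0$. A \emph{$\nu$-slab} is a set $N=\{\psi:\nu\cdot\psi\in I\}$, where $I\subset\T$ is a closed arc of length in $(0,\pi)$. We write $|N|$ for its normalised measure and put $M=\T^3\setminus\operatorname{int}N$. Both $N$ and $M$ are compact unions of orbits, and $N\subset\sigma M$. Slabs $N_1,\dots,N_k$ are \emph{separated} if the $2k$ sets $N_j$, $\sigma N_j$ are pairwise disjoint.

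Let $U:M\to J$ be smooth, let $V=U^*$, which is defined on $\sigma M$, and let $0<\tau<\eta<\kappa$. We call $(h,\om,\e)$ \emph{$(N,U,\eta,\tau)$-prepared} if
\begin{itemize}
\itemsep0em
\item[(P1)] $R(U)<-\eta$ on $M$, and $V<U$ on $M\cap\sigma M$;
\item[(P2)] $X^+_\tau>V$ everywhere on $N$;
\item[(P3)] $X^+_{-\tau}<V$ somewhere on $N$.
\end{itemize}
By symmetry, (P1) gives $R(V)>\eta$ on $\sigma M$. The conditions remain true if $\eta$ is decreased, as long as $\eta>\tau$. The next two lemmas say that systems near a critical one are prepared, and that several prepared systems can be made critical by one small change of $h$.

\begin{lemma}\label{lem:4.1}
Let $(h,\om,\e)$ be critical, with $\Gamma$ in the interior of a $\nu$-slab $N$, and let $\delta>0$. There are $\eta$ and $U$, with $U>X^+-\delta$ on $M$, such that the following holds for each $\tau\in(0,\eta)$. If $(h',\om')$ is close enough to $(h,\om)$, with $\om'$ periodic and $\om'\cdot\nu=0$, then $(h',\om',\e)$ is $(N,U,\eta,\tau)$-prepared.
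\end{lemma}

\begin{proof}
By (E4), $X^+_\la(\psi)$ is smooth near the compact set $\{\la=0,\ \psi\in M\}$. Take $U=X^+_{-2\eta}$, so that $V=X^-_{2\eta}$. For small $\eta$ we have $U>X^+-\delta$ on $M$ and $V<U$ on $M\cap\sigma M$. Since $U$ is smooth and $R(U)=-2\eta$, (P1) holds for all nearby $(h',\om')$.

For $\psi\in N$, the value $X^-_\la(\psi)$ is continuous in $\la\in[0,2\eta]$. It starts below $X^+(\psi)$, and never equals it by Lemma \ref{lem:2.2}(2). So $V<X^+$ on $N$. Also $X^+<X^+_{\tau/2}$, by (E3) and Lemma \ref{lem:2.2}(2). Lemma \ref{lem:3.2}(2), with $y=V$ and $z=X^+$, shows that $U'=X^+_{\tau/2}$ is attracting on $N$, and so smooth near $N$. For nearby $(h',\om')$ this fixed function satisfies $R(U')<\tau$ on $N$. As $N$ is a union of $\om'$-orbits, (E3) gives (P2).

Let $\psi\in\Gamma$. On its orbit $X^+_{-\tau}$ meets neither $V$ nor $X^+$. If $V<X^+_{-\tau}<X^+$ there, Lemma \ref{lem:3.2}(2) would make $X^+$ attracting. Hence $X^+_{-\tau}(\psi)<V(\psi)$. By (E2) this persists for nearby $(h',\om')$, which is (P3).
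\end{proof}

\begin{lemma}\label{lem:4.2}
Let $N_1,\dots,N_k$ be separated $\nu$-slabs. There is a constant $C$, depending only on $\nu$ and the slabs, with the following property. Suppose that $(h,\om,\e_j)$ is $(N_j,U_j,\eta,\tau)$-prepared for $j=1,\dots,k$, with $4\tau<\eta$ and $\|p\|+C\tau<\kappa$. Then there is a symmetric trigonometric polynomial $\beta$, with $\|\beta\|<C\tau$, such that each system $(h-\beta,\om,\e_j)$ is critical, has critical set $\Gamma_j\subset N_j$, and satisfies $X^+>U_j$ on $M_j$. Moreover either one of the following can be arranged:
\begin{itemize}
\itemsep0em
\item[(a)] $\beta$ is a function of $\nu\cdot\psi$;
\item[(b)] each $\Gamma_j$ is a single orbit.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Thresholds.} For the system $(h,\om,\e_j)$ and $\psi\in N_j$ put
\[
\Lambda_j(\psi)=\inf\{\la\in[-\eta,\eta]:X^+_\la(\psi)>V_j(\psi)\}.
\]
For $|\la|\le\eta$ the functions $X^+_\la$ and $V_j$ never meet. So $\Lambda_j$ is constant on orbits, and by (E2) the infimum is attained. By (P2) and (P3), $|\sup\Lambda_j|\le\tau$.

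If $\Lambda_j(\psi)<\la\le\eta$, then $V_j<X^+_{\Lambda_j(\psi)}<X^+_\la$ on the orbit of $\psi$. By Lemma \ref{lem:3.2}(2), $X^+_\la$ is attracting at $\psi$. Then (E4) gives $\Lambda_j\le\la$ near $\psi$, so $\Lambda_j$ is upper semicontinuous. If instead $\la=\Lambda_j(\psi)>-\eta$, then $X^+_\la$ is not attracting at $\psi$. Otherwise, by (E4), the inequality $X^+_\la(\psi)>V_j(\psi)$ would persist for smaller $\la$.

\emph{A sufficient condition.} Let $\beta$ be a symmetric trigonometric polynomial, constant on orbits, with $h-\beta\in\HH$ and
\begin{equation}\label{eq:4.1}
\sup|\beta|<\eta,\qquad\max_{N_j}(\Lambda_j-\beta)=0\quad(j=1,\dots,k).
\end{equation}
The extremal solutions of $(h-\beta,\om,\e_j)$ are $Y^\pm(\psi)=X^\pm_{\beta(\psi)}(\psi)$. We apply (E3) and Lemma \ref{lem:3.2}(2) on three sets that cover $\T^3$.
\begin{itemize}
\itemsep0em
\item On $M_j\cap\sigma M_j$ we have $Y^-<V_j<U_j<Y^+$, so $Y^+$ is attracting.
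\item On $N_j$ we have $Y^-<V_j<Y^+$, so $Y^-$ is attracting. As shown above, $Y^+$ is attracting exactly where $\beta>\Lambda_j$.
\item On $\sigma N_j$, by symmetry, $Y^-<U_j<Y^+$ and $Y^+$ is attracting.
\end{itemize}
Hence the system is critical, with $\Gamma_j=\{\psi\in N_j:\beta=\Lambda_j\}$, and $Y^+>U_j$ on $M_j$.

\emph{Choice of $\beta$.} By approximating symmetric bump functions with disjoint supports, choose symmetric trigonometric polynomials $\chi_1,\dots,\chi_k$ in the variable $\nu\cdot\psi$ such that
\[
\sum_i|\chi_i|\le2\ \text{ on }\T^3,\qquad\sum_i|\chi_i-\delta_{ij}|\le\tfrac12\ \text{ on }N_j .
\]
The map $\Phi:\R^k\to\R^k$ defined by $\Phi_j(s)=\max_{N_j}\bigl(\Lambda_j-\sum_is_i(\chi_i-\delta_{ij})\bigr)$ contracts the maximum norm by a factor $1/2$, and $|\Phi(0)|\le\tau$. Its fixed point $s$ satisfies $|s|\le2\tau$. Then $\beta=\sum_is_i\chi_i$ satisfies \eqref{eq:4.1} and (a), and we can take $C=1+2\sum_i\|\chi_i\|$.

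For (b), choose $\psi_j\in N_j$ at which this $\beta$ equals $\Lambda_j$. Let $\mu_1,\mu_2$ be a basis of the lattice $\Z^3\cap\om^\perp$. The function $\varphi_j=\sum_{i=1}^2\bigl(1-\cos\mu_i\cdot(\psi-\psi_j)\bigr)$ is non-negative, is constant on orbits, and vanishes exactly on the orbit of $\psi_j$. Add to $\beta$ a small positive multiple of the symmetric function
\[
\Bigl(\sum_i\chi_i\Bigr)\prod_i\varphi_i\,(\varphi_i\circ\sigma).
\]
On $N_j$ this function is positive, except on the orbit of $\psi_j$, where it vanishes. So \eqref{eq:4.1} still holds, and $\Gamma_j$ becomes that orbit.
\end{proof}

\subsection{Adding a value of the damping}

\begin{lemma}\label{lem:4.3}
Let $\nu$ be odd and let $N$ be a $\nu$-slab. Arbitrarily close to $x^n$ in $\HH$ there is a function $P(x,\nu\cdot\psi)$, whose coefficients are trigonometric polynomials, such that the following holds for some $\eta>0$. Let $\om$ be periodic with $\om\cdot\nu=0$, let $\tau\in(0,\eta)$, and let $h\in\HH$ be such that the mean of $h(x,\cdot)$ on the orbit of each $\psi$ is $P(x,\nu\cdot\psi)$. Then for every small $\e$ there is $U$ such that $(h,\om,\e)$ is $(N,U,\eta,\tau)$-prepared.
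\end{lemma}

\begin{proof}
Let $P_0(x,\theta)=x^n-x^2\sin\theta-\alpha x\cos2\theta$. For small $\alpha>0$, the strictly convex function $\partial_xP_0(\cdot,\theta)$ has a negative minimum for every $\theta$. Indeed it is negative at $x=0$ if $\cos2\theta>0$, and otherwise $\sin^2\theta\ge1/2$. So it has exactly two zeroes $v(\theta)<u(\theta)$. They are simple, hence smooth in $\theta$, and $v(\theta)=-u(\theta+\pi)$.

Put $m(\theta)=P_0(u(\theta),\theta)$. Then $m(\theta)<P_0(v(\theta),\theta)=-m(\theta+\pi)$. Approximating $\frac12(m(\theta)-m(\theta+\pi))$, we find a trigonometric polynomial $b_0>m$ with $b_0(\theta+\pi)=-b_0(\theta)$. Let $s>0$ be the minimum of $(b_0-m)/\cos\theta$ on $\{\cos\theta>0\}$, attained at $\theta_0$. Put
\[
P=P_0-b_0+s\cos\theta\,\cos^2(\theta-\theta_0).
\]
Then $P(u(\theta),\theta)\le0$, with equality only at $\theta_0$. The coefficients of $P-x^n$ have zero mean, and $P(-x,\theta+\pi)=-P(x,\theta)$.

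Now replace $P$ by $\delta^nP(x/\delta,\theta-\theta_1)$, changing $u$, $v$ and $\theta_0$ accordingly. Since $n\ge3$, small $\delta$ makes $P(x,\nu\cdot\psi)$ as close to $x^n$ as we wish, and gives $|u|<1/2$. We choose $\theta_1$ so that $\theta_0$ is interior to the arc defining $N$. Then we choose $\eta\in(0,\kappa)$ such that $P(u(\theta),\theta)<-2\eta$ outside the interior of that arc.

Given $h$ and $\om$, write $\theta=\nu\cdot\psi$. The function $E=P(u(\theta),\theta)-h(u(\theta),\psi)$ has zero mean on each orbit. So $w=T^{-1}\int_0^TtE(\psi+\om t)\,dt$, where $T$ is the period, solves $Dw=E$. Put $U=u(\theta)+\e w$. On all of $\T^3$,
\[
R(U)=P(u(\theta),\theta)+O(\e),\qquad V=U^*=v(\theta)+O(\e).
\]
For small $\e$ this gives (P1). It also gives $R(U)<\tau$ and $V<U$ everywhere, so (P2) follows from (E3).

Fix $\psi$ with $\nu\cdot\psi=\theta_0$, and suppose that $X^+_{-\tau}(\psi)\ge V(\psi)$ along a sequence $\e\to0$. The periodic solutions $X^+_{-\tau}(\psi+\om t)$ have derivative $O(\e)$, so a subsequence tends uniformly to a constant $\xi\ge v(\theta_0)$. Integrating the equation over a period gives $P(\xi,\theta_0)=-\tau$. But the minimum of $P(\cdot,\theta_0)$ on $[v(\theta_0),\infty)$ is $P(u(\theta_0),\theta_0)=0$. This proves (P3).
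\end{proof}

We call $(h,\om;\e_1,\dots,\e_k)$ \emph{admissible} if
\begin{itemize}
\itemsep0em
\item the coefficients of $h\in\HH$ are trigonometric polynomials and $\om$ is periodic;
\item each $(h,\om,\e_j)$ is critical, and its critical set $\Gamma_j$ is the orbit of one point $\psi_j$;
\item there is an odd $\nu$, with $\om\cdot\nu=0$, such that the numbers $\nu\cdot\psi_j$ are distinct modulo $\pi$.
\end{itemize}
We write $m_j(h,\om)$ for the value of $\av{X^+}$ at $\e=\e_j$. It equals $\frac12\av{X^+-X^-}$, so it is positive for a critical system.

\begin{lemma}\label{lem:4.4}
Let $(h,\om;\e_1,\dots,\e_k)$ be admissible, with $k\ge0$. Let $\delta>0$ and $\bar\nu\in\Z^3\setminus\{0\}$. There is an admissible $(h',\om';\e_1,\dots,\e_{k+1})$ such that
\[
\|h'-h\|+|\om'-\om|+\e_{k+1}<\delta,\qquad\om'\cdot\bar\nu\ne0,\qquad
m_j(h',\om')\ge m_j(h,\om)-4\delta\quad(j\le k).
\]
\end{lemma}

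\begin{proof}
\emph{A second resonance.} Take $\mu\in\Z^3\cap\om^\perp$ independent of $\nu$. The vectors $\nu+2l\mu$, $l\ge0$, are odd and pairwise non-parallel. By recurrence, for infinitely many $l$ all the numbers $2l\mu\cdot\psi_j$ are as close to $2\pi\Z$ as we wish. So there is an odd $\nu'$ with $\om\cdot\nu'=0$ such that the numbers $\nu'\cdot\psi_j$ are distinct modulo $\pi$, and $\nu'$ is not parallel to $\nu$, to $\bar\nu$, or to any non-zero mode of $h$.

Choose separated $\nu$-slabs $N_1,\dots,N_k$ and separated $\nu'$-slabs $N'_1,\dots,N'_{k+1}$, all of measure less than $\delta$, with $\Gamma_j\subset\operatorname{int}N_j\cap\operatorname{int}N'_j$ for $j\le k$.

\emph{First correction, with $\om$ fixed.} Take $P$ from Lemma \ref{lem:4.3}, applied to $\nu'$ and $N'_{k+1}$, and put $\tilde h=h+P(x,\nu'\cdot\psi)-x^n$. Lemma \ref{lem:4.1}, applied to $h$ and the slabs $N_j$, gives $U_j$ and a common $\eta$, all independent of $P$. For any given small $\tau$, the systems $(\tilde h,\om,\e_j)$, $j\le k$, are $(N_j,U_j,\eta,\tau)$-prepared once $P$ is close enough to $x^n$. Lemma \ref{lem:4.2}(a) then gives
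\[
h_1=h+P(x,\nu'\cdot\psi)-x^n-\beta(\nu\cdot\psi)
\]
such that each $(h_1,\om,\e_j)$, $j\le k$, is critical. (If $k=0$, take $\beta=0$.) In passing from $h$ to $h_1$, the function $X^+$ drops by less than $\delta$ on $M_j$, and by at most $1$ on $N_j$. So $m_j$ drops by at most $2\delta$.

Choosing first $\tau$ and then $P$, we make $h_1$ as close to $h$ as we wish. By (E4) and the compactness of $\T^3\setminus\operatorname{int}N'_j$, we may therefore assume that the new critical sets lie in $\operatorname{int}N'_j$. We now fix $P$ and $h_1$. The non-zero modes of $h_1$ parallel to $\nu'$ come from $P$ alone.

\emph{Second correction.} Apply Lemma \ref{lem:4.1} to the systems $(h_1,\om,\e_j)$ and the slabs $N'_j$, $j\le k$. Let $\eta'$ be the smallest among the resulting constants and the constant given by Lemma \ref{lem:4.3} for $P$. Fix a small $\tau'<\eta'/4$.

Periodic vectors are dense in the plane orthogonal to $\nu'$, and this plane contains $\om$. Choose a periodic $\om'$ in it that is orthogonal neither to $\bar\nu$ nor to any mode of $h_1$ outside $\R\nu'$. Take it so close to $\om$ that the systems $(h_1,\om',\e_j)$, $j\le k$, are prepared with slabs $N'_j$ and constants $\eta',\tau'$. The mean of $h_1(x,\cdot)$ on the $\om'$-orbit of $\psi$ is exactly $P(x,\nu'\cdot\psi)$. So, by Lemma \ref{lem:4.3}, for small $\e_{k+1}$ the system $(h_1,\om',\e_{k+1})$ is prepared with slab $N'_{k+1}$ and the same constants.

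Lemma \ref{lem:4.2}(b), applied to these $k+1$ systems, gives $h'$, which is close to $h_1$ if $\tau'$ is small. The critical sets are single orbits lying in separated $\nu'$-slabs, so the new data are admissible. As before, each $m_j$ with $j\le k$ drops by at most a further $2\delta$.
\end{proof}

\subsection{The limit system}

Enumerate $\Z^3\setminus\{0\}$ as $\bar\nu_1,\bar\nu_2,\dots$. Start from $h=x^n$ and $\om=(0,0,1)$, which is admissible with $k=0$. Repeated use of Lemma \ref{lem:4.4} gives admissible data $(h^{(k)},\om^{(k)};\e_1,\dots,\e_k)$ with $\om^{(k)}\cdot\bar\nu_k\ne0$. We let the successive values of $\delta$ decrease so fast that $\e_k\downarrow0$, the pairs $(h^{(k)},\om^{(k)})$ converge to some $(h,\om)\in\HH\times\R^3$, and
\[
|(\om-\om^{(k)})\cdot\bar\nu_k|<|\om^{(k)}\cdot\bar\nu_k|,\qquad
m_j(h^{(k)},\om^{(k)})\ge\tfrac12m_j(h^{(j)},\om^{(j)})\quad(k\ge j).
\]
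Then $\om$ is non-resonant. By (E2) and Fatou's lemma, $m_j(h,\om)\ge\limsup_km_j(h^{(k)},\om^{(k)})>0$ for every $j$.

\begin{lemma}\label{lem:4.5}
None of the systems $(h,\om,\e_j)$ has a graph.
\end{lemma}

\begin{proof}
Suppose that $X$ is a graph. By Lemma \ref{lem:3.3}, either $X$ and $X^*$ are disjoint attracting graphs, or $X$ is repelling. By Lemma \ref{lem:2.3}, for large $k$ the critical system $(h^{(k)},\om^{(k)},\e_j)$ also has two disjoint attracting graphs or a repelling one. Restrict them to its critical orbit, and let $x^+$ be the largest solution on that orbit. By definition $x^+$ is not attracting.

In the first case we get attracting solutions $y<x$, and then $x<x^+$. Lemma \ref{lem:3.2}(2) says that $x$ is repelling, a contradiction.

In the second case we get a repelling solution $x$. By Lemma \ref{lem:2.1}(1), the periodic solution $w$ of $(L+q_{x,x})w=-1$ is positive. For small $s>0$ we have $R(x+sw)=-s+O(s^2)<0$, so $x^+>x$ by (E3). Integrating Lemma \ref{lem:3.2}(1) over a period shows that $x^+$ is attracting, again a contradiction.
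\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Suppose that $x$ is an almost periodic solution of \eqref{eq:1.2}, in the sense of Bohr, for the data $(h,\om,\e_j)$. By Lemma \ref{lem:3.1} it takes values in $J$. Let $\om t_k\to0$ in $\T^3$. The translates $x(\cdot+t_k)$ are relatively compact in the supremum norm. Any limit point $y$ is a solution with phase $0$ and has the same mean value as $x$. By Lemma \ref{lem:2.2}(1), the almost periodic function $y-x$ does not change sign. Having zero mean, it vanishes. Hence $x(\cdot+t_k)\to x$ uniformly.

This shows that the map $\om t\mapsto x(t)$ is uniformly continuous on a dense subset of $\T^3$. Its continuous extension is a graph, contrary to Lemma \ref{lem:4.5}.
\end{proof}

\end{document}
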